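# Bound Clusters of 1D Anyons with Arbitrary Particle Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** In one dimension (1D), a statistical phase $\theta$ can bind lattice anyons that have no on-site interaction. Bound pairs have been observed with ultracold atoms, and clusters of three and four anyons have been predicted. Here, we determine how many anyons can bind in the anyon-Hubbard model. We prove that, as $\theta\to0$, bound states exist for every particle number $N$ up to $(4\pi-o(1))/\theta$, and that no state lies outside the free-particle continuum beyond $(4\pi+o(1))/\theta$. The largest cluster is finite for every $\theta\neq0$. We also obtain the quasimomentum at which binding sets in, and the limiting dispersion and velocity of large clusters. All results are analytical.

## I. Introduction

Anyons are particles whose exchange multiplies the wavefunction by a phase $e^{i\theta}$ other than $\pm1$ [1,2]. On a 1D lattice they are described by the anyon-Hubbard model (AHM) [3]. Without on-site interaction, its bosonic form is

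$$
\mathcal H=-J\sum_j\left(b_j^\dagger e^{i\theta n_j}b_{j-1}+\text{h.c.}\right).\tag{1}
$$

We take $0<\theta\le\pi$. The opposite sign, used in Ref. [4], gives the mirror image of our results.

Kwan *et al.* realized this model for two atoms and showed that the statistical phase alone binds them [4], as predicted by the two-body solution [5,6]. The chirality of these pairs was later probed by adiabatic preparation [7]. The closest work to ours is by Tesfaye *et al.* [8]. They found three- and four-body bound states, explained the former variationally, and commented on larger $N$. To our knowledge, neither binding at general $N$ nor a limit on cluster size has been proved.

Larger clusters are known in the continuum. The continuum theory associated with the AHM [9] has classical chiral solitons [10]. In the quantum derivative nonlinear Schrödinger model, the Bethe ansatz gives $N$-body bound states whose principal family ends at a particle number inversely proportional to the coupling [11,12]. That method is unavailable for the AHM, which is not expected to be integrable beyond two particles [13].

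Here, we treat Eq. (1) for all $N$, with no truncation of site occupations. We show that statistics alone binds clusters of any size if $\theta$ is small enough, and that the largest cluster has size

$$
N_{\max}(\theta)=\frac{4\pi+o(1)}{\theta},\qquad\theta\to0.\tag{2}
$$

The constant has a simple interpretation. A pair binds when its quasimomentum per particle exceeds $\theta/4$. The total quasimomentum is defined modulo $2\pi$, so at the bottom of the free continuum each particle carries at most $\pi/N$. The two conditions are compatible when $N\theta<4\pi$. This argument is only a guide, because the gauge field of the other particles is not a small perturbation when $N\theta$ is of order one.

## II. Theoretical approach

We work on the infinite chain and set $J=\hbar=1$. Let $E_N(Q)$ be the bottom of the spectrum of $K=\mathcal H+2N\ge0$ for $N$ particles with total quasimomentum $Q$. For free bosons this is

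$$
E_N^0(Q)=2N\left[1-\cos(Q/N)\right],\qquad|Q|\le\pi,\tag{3}
$$

extended periodically. By a *bound state* we mean an eigenstate at fixed $Q$ whose energy lies outside the essential spectrum. We write $N_{\max}(\theta)$ for the largest $N$ that has one.

To prove binding, we must get below the continua of all possible fragments, whose energies are not known exactly. We do this by joining two arbitrary ground-state clusters at their outermost particles. At low energy, the joined state is favorable whenever the clusters move faster than about $\theta/2$.

To bound the energy from below, we decompose configuration space into loops in which every particle tunnels once to the right. Each loop is a ring threaded by the flux $Q$ minus the exchange phases collected on the way. We compare the energy gained by reducing this flux with the local kinetic cost of the exchange phases. Complete proofs are in the supplementary materials.

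## III. Theoretical results

We first state which cluster sizes occur.

**Result 1.** *For every $\delta>0$ there is $\theta_0>0$ such that, for $0<\theta<\theta_0$:*

*(a) every $N$ with $2\le N\le(4\pi-\delta)/\theta$ has a bound state at some $Q$;*

*(b) for $N\ge(4\pi+\delta)/\theta$, the spectrum at every $Q$ is exactly the free-boson continuum.*

*For any fixed $\theta\in(0,\pi]$, the conclusion of (b) holds for all sufficiently large $N$.*

This gives Eq. (2). A smaller statistical phase therefore supports larger clusters. The cutoff arises because the binding threshold moves through the Brillouin zone as $N$ grows.

**Result 2.** *For every $\delta\in(0,1)$ there is $\theta_0>0$ such that, for $0<\theta<\theta_0$ and all $N\ge2$:*

*(a) $E_N(Q)$ is the energy of a bound state if $N\theta/4+\delta\le Q\le\min(\pi-\delta,\sqrt N)$;*

*(b) $E_N(Q)=E_N^0(Q)$ if $|Q|\le\min\big(\pi,(1-\delta)N\theta/4\big)$.*

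The restriction $Q\le\sqrt N$ is technical and matters only for $N\le9$. The equality in (b) is exact, so it excludes even very weakly bound states below the continuum.

For large clusters we also obtain the energy.

**Result 3.** *Let $\theta\to0$ with $N\theta\to\lambda\in(0,\infty)$. Then, uniformly for $0\le Q\le\pi$,*

$$
NE_N(Q)\to e_\lambda(Q)=Q^2-\frac{\lambda^2}{\lambda^2+3}\left(Q-\frac\lambda4\right)_+^2,\tag{4}
$$

*where $y_+=\max(y,0)$. For $\lambda/4<Q<\pi$, the center-of-mass velocity $v$ of a lowest bound state obeys*

$$
Nv\to\frac\lambda2+\frac{6\,(Q-\lambda/4)}{\lambda^2+3}.\tag{5}
$$

These clusters all move in the same direction, faster than $\theta/2$ sites per tunneling time. Without the shift $\lambda/4$, Eq. (4) would be the dispersion $3Q^2/(\lambda^2+3)$ of the continuum chiral soliton [10]. The shift comes from a lattice-scale repulsion of order $\theta^2$.

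## IV. Discussion

We have extended statistical binding in the AHM from a few particles to every particle number, and found the asymptotically sharp size at which it ends. The proofs do not use integrability or assume a mean-field approximation.

The constant $4\pi$ is asymptotic, and we have not estimated $\theta_0$. The criterion $N\theta<4\pi$ should not be used at large angles: Ref. [8] finds no three-body state outside the continua at $\theta=\pi$. We do not exclude embedded eigenvalues or long-lived resonances, both of which occur for few particles [8]. We also leave open the range $-\pi<Q<-N\theta/4$.

An experimental test needs control of multiply occupied sites. The three-tone drive of Ref. [4] departs from Eq. (1) when three particles meet [8]. A recent Raman scheme targets many particles and reduces to the AHM at small $\theta$ [14]. Since the threshold depends on terms of order $\theta^2$, these would have to be matched to observe the constant $4\pi$.

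# Supplementary materials

## Materials and Methods

**Quadratic form.** A state of quasimomentum $Q$ is a symmetric function on $\mathbb Z^N$ with $\psi(x+\mathbf 1)=e^{iQ}\psi(x)$, where $\mathbf 1=(1,\dots,1)$. Sums are taken modulo this translation. An *edge* $e=(x,x')$ moves one particle one site to the right. Let $G(x)$ count the pairs with $x_i=x_l$. Removing a gauge factor $e^{i\theta G/2}$ from the wavefunction turns Eq. (1) into

$$
K[\psi]=\sum_e\left|\psi(x')-e^{iA_e}\psi(x)\right|^2=2N\|\psi\|^2-2\sum_e\operatorname{Re}z_e.\tag{S1}
$$

Here $A_e=\theta m_e/2$, where $m_e$ counts the other particles on the two sites of the bond, and $z_e=e^{-iA_e}\overline{\psi(x)}\psi(x')$.

For normalized $\psi$ we have $\sum|z_e|\le N$, and the center-of-mass velocity is $v=(2/N)\sum\operatorname{Im}z_e$. The boost $\psi_y=e^{iy\sum x_i/N}\psi$ shifts $Q$ by $y$ and multiplies $z_e$ by $e^{iy/N}$. Taylor's theorem gives

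$$
K[\psi_y]\le K[\psi]+vy+y^2/N.\tag{S2}
$$

The triangle inequality gives $K[\psi_y]^{1/2}\le K[\psi]^{1/2}+|y|/\sqrt N$. Hence $\sqrt{NE_N(Q)}$ is 1-Lipschitz in $Q$.

If $\psi$ is an eigenstate of energy $E$, and $h$ is real, bounded, symmetric and translation invariant, the eigenvalue equation gives

$$
K[h\psi]-E\|h\psi\|^2=\sum_e(\nabla_eh)^2\operatorname{Re}z_e,\qquad\sum_e(\nabla_eh)\operatorname{Im}z_e=0.\tag{S3}
$$

By truncation, the second identity extends to any such $h$ with only its increments bounded.

**Cluster decomposition.** We need the standard Hunziker–van Winter–Zhislin argument; see Ref. [15] for lattice pair potentials. Multiplying trial states of two clusters by a slowly varying function of their gap, supported at large gaps, shows that

$$
E_N(Q)\le E_n(q)+E_{N-n}(Q-q).\tag{S4}
$$

In particular, $E_N(Q)\le E_N^0(Q)\le Q^2/N$ for $|Q|\le\pi$.

Conversely, take a partition $\sum_{n=0}^{N-1}j_n^2=1$ in the gaps between ordered particles, with gradients $O(1/R)$. Let $j_0$ be supported where all gaps are at most $2R$, and $j_n$ where the $n$th gap is at least $R$. By Eq. (S1),

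$$
K[\psi]=\sum_nK[j_n\psi]+O(R^{-2})\|\psi\|^2 .
$$

Multiplication by $j_0$ has finite rank, and each other term describes two independent clusters. The essential spectrum therefore starts no lower than the minimum of the right side of Eq. (S4) over $n$ and $q$.

If $E_N(Q)$ is not a bound-state energy, equality thus holds in Eq. (S4) for some $n,q$. Iterating gives

$$
E_N(Q)=\sum_{j=1}^mE_{n_j}(q_j),\qquad m\ge2,\tag{S5}
$$

with $\sum n_j=N$ and $\sum q_j=Q$ modulo $2\pi$. Each fragment is a single particle or has a normalizable ground state.

**Loops in configuration space.** Consider any form $K'=\sum_ew_e|\psi(x')-e^{iA'_e}\psi(x)|^2$ with translation-invariant phases and weights $0\le w_e\le1$. Starting at $x$, move every particle once, in uniformly random order. The path ends at $x+\mathbf 1$, so it is a ring of $N$ sites. Its flux is $\Theta=Q-\Phi$, reduced to $[-\pi,\pi]$, where $\Phi$ is the sum of $A'_e$ along the path.

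Let $\ell/N$ be the lowest eigenvalue of this ring. For each order, every edge lies on exactly one such path, and $\ell$ is unchanged by a cyclic shift of the starting point. Averaging over orders gives

$$
K'[\psi]\ge\sum_x\langle\ell\rangle_x\,|\psi(x)|^2.\tag{S6}
$$

For unit weights, $\ell=E_N^0(\Theta)$. For positive weights,

$$
\ell\ge E_N^0(\Theta)\left[1-\frac{\pi^2}{4N}\sum_{e\in\text{loop}}\left(w_e^{-1}-1\right)\right].\tag{S7}
$$

To prove this, assume $\Theta\ne0$, since otherwise it is trivial. Let $D$ be the covariant difference matrix of the ring. All entries of $D^{-1}$ have modulus $|1-e^{i\Theta}|^{-1}\le\pi/(2|\Theta|)$. Put $\epsilon=E_N^0(\Theta)/N\le\Theta^2/N^2$ and $F=\epsilon(D^\dagger)^{-1}\psi$. Then

$$
\langle F,D\psi\rangle=\epsilon\|\psi\|^2,\qquad\|F\|^2\le\epsilon\|\psi\|^2,\qquad|F_e|^2\le\frac{\pi^2}{4N}\epsilon\|\psi\|^2.
$$

Summing $w_e|(D\psi)_e|^2\ge2\operatorname{Re}[\overline{F_e}(D\psi)_e]-|F_e|^2/w_e$ gives Eq. (S7).

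As a first application, take $K'=K$. A pair contributes $\theta$ to $\langle\Phi\rangle_x$ if it shares a site, $\theta/2$ if it is adjacent, and zero otherwise. For normalized $\psi$, the probability that $x_1-x_2=r$ is at most

$$
\tfrac12\sum_x\big|\nabla_1|\psi|^2\big|\le(K[\psi]/N)^{1/2}.
$$

Since $E_N^0$ has slope at most $2\pi/N$, Eq. (S6) gives $K[\psi]\ge E_N^0(Q)-2\pi\theta(NK[\psi])^{1/2}$. Using $NE_N\le\pi^2$, we obtain

$$
E_N(Q)\ge E_N^0(Q)-2\pi^2\theta.\tag{S8}
$$

**Local cost of the exchange phase.** We next bound the energy in finite boxes, a strategy used for two-dimensional anyons in Ref. [16]. Fix $L\ge3$ and a block $B=\{1,\dots,L\}$.

On the grid $B^2$, let $a=1/2$ on the edges $(x,y)\to(x+1,y)$ with $y\in\{x,x+1\}$, and on their images under $x\leftrightarrow y$. Let $a=0$ elsewhere. For a move of particle $i$ inside $B$, the phase is $A_e=\theta\sum_{l\ne i}a(x_i,x_l)$, and only particles in $B$ contribute.

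The field $a$ is a unit flow from $(1,1)$ to $(L,L)$, with $\|a\|^2=L-1$. Decompose it orthogonally as $a=a^\parallel+a^\perp$, where $a^\parallel=\nabla\chi$ and $a^\perp$ is divergence free. Then $a^\parallel$ is the unit electrical current between the two corners. We use three properties.

1. *It is nonnegative.* Its $x$ component solves a discrete Poisson equation with nonnegative sources, Dirichlet conditions in $x$ and Neumann conditions in $y$. The maximum principle applies, and likewise for the $y$ component.
2. *It sums to one across each cut $x\to x+1$.* Hence $a^\perp$ sums to zero across each cut, and $|a^\perp|\le1$.
3. *It satisfies $\|a^\parallel\|^2\le2+2\ln L$.* Indeed, it has the least norm among unit flows. The monotone flow that is uniform on each antidiagonal [17] costs at most $1/j$ between antidiagonals of $j$ and $j+1$ points.

Consequently $\Gamma_L=\|a^\perp\|^2/(L-1)$ tends to 1 as $L\to\infty$. It is positive because $a$ has nonzero curl.

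Set $n_0=\lfloor\theta^{-3/5}\rfloor$ and $\eta=\theta^{1/20}$. Let $K_B$ be the form (S1) restricted to the edges of $B^n$, and let $K_B^\parallel$ be the same form with $a$ replaced by $a^\parallel$.

*Lemma 1. Fix a real symmetric $u$ on $B^2$ with $\sum u<\|a^\perp\|^2$. For small $\theta$, all $2\le n\le n_0$ and every function $\psi$ on $B^n$,*

$$
K_B[\psi]\ge(1-\eta)K_B^\parallel[\psi]+\theta^2\sum_x|\psi(x)|^2\sum_{i<l}u(x_i,x_l).\tag{S9}
$$

*Proof.* Write $\psi=e^{i\theta\sum_{i<l}\chi(x_i,x_l)}\phi$ and $\tau_e=\sum_{l\ne i}a^\perp(x_i,x_l)$, so that $|\tau_e|\le n$. Then

$$
K_B^\parallel[\psi]=\|\nabla\phi\|^2,\qquad K_B[\psi]=\|\nabla\phi-(e^{i\theta\tau}-1)\phi\|^2.
$$

Split $\phi=\phi_0+\xi$, where $\phi_0$ is its constant mean. The spectral gap of the box gives $\|\xi\|\le(L/2)\|\nabla\phi\|$.

The field $\tau$ is divergence free, and property 2 removes the cross terms in $\sum\tau_e^2$. Therefore

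$$
T^2:=\|\nabla\phi-i\theta\tau\phi_0\|^2=\|\nabla\phi\|^2+\theta^2\binom n2\frac{\|a^\perp\|^2}{L^2}\|\phi_0\|^2.
$$

The triangle inequality gives

$$
K_B[\psi]^{1/2}\ge T-\tfrac12\theta^2n\|\tau\phi_0\|-\theta n^{3/2}\|\xi\|\ge(1-L\theta^{1/10})\,T.
$$

With $C$ depending only on $L$ and $u$, the last term of Eq. (S9) is at most

$$
\theta^2\binom n2\frac{\sum u}{L^2}\|\phi_0\|^2+C\theta^2n^2\left(\eta\|\phi_0\|^2+\eta^{-1}\|\nabla\phi\|^2\right).
$$

Both $\theta^{1/10}$ and $\theta^2n^2/\eta\le\theta^{3/4}$ are $o(\eta)$, which controls the gradient terms. The strict inequality $\sum u<\|a^\perp\|^2$ absorbs the remaining errors. ∎

For $n>n_0$, freeze all but $n_0$ particles and discard the moves of the frozen ones. They produce only one-body phases, which can be gauged away on an interval. Lemma 1 with a small constant $u>0$ then gives, for some $c_L>0$,

$$
K_B[\psi]\ge c_L\theta^{4/5}\|\psi\|^2,\qquad n>n_0.\tag{S10}
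$$

**Summing over blocks.** A block now means any interval of $L$ sites. Call $x$ *crowded* if some block holds more than $n_0/2$ particles. Let $M(x)$ count the pairs with $|x_i-x_l|<L$.

*Lemma 2. For each $L\ge3$ there is an even function $f\ge0$, supported on $|r|<L$ with $\sum f=2$, for which the following holds. Fix $g\ge0$ and an even $p\ge0$ supported on $|r|<L$, with $\sum p-g<\Gamma_L$. For small $\theta$, and all $N$ and $Q$,*

$$
K[\psi]\ge\mathbb E\,K'[\psi]+\sum_xV(x)|\psi(x)|^2,\tag{S11}
$$

*where $K'$ has random translation-invariant phases and weights $w_e\in\{1,1-\eta\}$, and*

$$
V(x)=-\theta^2gG(x)+\begin{cases}\theta^{9/10},&x\text{ crowded},\\ \theta^2\sum_{i<l}p(x_i-x_l),&\text{otherwise}.\end{cases}
$$

*A loop starting at an uncrowded $x$ has $\Phi\ge0$ and at most $2M(x)$ edges with $w_e\ne1$. Averaged over orders and over $K'$, it has $\langle\Phi\rangle_x=\theta\sum_{i<l}f(x_i-x_l)$.*

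*Proof.* Every bond lies in $L-1$ blocks, so $K=(L-1)^{-1}\sum_BK_B$. Each $K_B$ preserves the set of particles in $B$ and the positions of all others. We treat it according to its occupation $n$.

- For $n\le1$, leave it unchanged.
- For $n>n_0$, keep $(1-\eta)K_B$ and apply Eq. (S10) to $\eta K_B$.
- Otherwise, apply Lemma 1 with

$$
u(x,y)=c+(L-1)\,\frac{p(x-y)-g\delta_{xy}}{L-|x-y|}.
$$

This $u$ is admissible for small $c>0$, because $\sum u=cL^2+(L-1)(\sum p-g)$.

A pair at distance $r$ lies in $L-|r|$ blocks, which gives $V$ for uncrowded $x$. For crowded $x$, the negative terms still total at least $-\theta^2gG$. One block also supplies a positive term of order at least $\eta\theta^{4/5}=\theta^{17/20}\gg\theta^{9/10}$.

To define $K'$, let each edge, modulo translation, take its weight and phase from one of its $L-1$ blocks chosen uniformly. The retained kinetic terms then equal $\mathbb EK'$.

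Along a loop from an uncrowded $x$, the particles in any block come from $L+1$ consecutive sites. There are thus at most $n_0$ of them, and all phases are built from $a^\parallel\ge0$. On average, particle $l$ contributes $\theta\bar a(x_i-x_l)$ to a move of particle $i$, where

$$
\bar a(r)=\frac1{L-1}\sum_{x-y=r}a^\parallel\big((x,y)\to(x+1,y)\big).
$$

This function is supported on $1-L\le r\le L-2$ and sums to 1. Averaging over which member of the pair moves first gives

$$
f(r)=\tfrac12\left[\bar a(r)+\bar a(-r-1)+\bar a(-r)+\bar a(r-1)\right].
$$

Finally, a move of $i$ has reduced weight only if some $l$ satisfies $|x_i-x_l|<L$ at both ends of that edge. One of these two distances is the distance at the start of the loop. Each pair counted by $M$ therefore accounts for at most two such edges. ∎

**Joining two clusters.** The next lemma supplies strict binding without knowledge of the cluster wavefunctions.

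*Lemma 3. Let $\psi_1,\psi_2$ be normalized ground states with particle numbers $n_1,n_2$, quasimomenta $q_1,q_2$, energies $\mathcal E_1,\mathcal E_2$ and velocities $v_1,v_2$. Put $\mathcal E=\mathcal E_1+\mathcal E_2$. Suppose that $\mathcal E\le1$, that $2\theta+(n_1+n_2)\theta^2/8\le1/12$, and that*

$$
(v_1+v_2)\sin(\theta/2)>\theta^2\left(\tfrac12+6\mathcal E\right).\tag{S12}
$$

*Then $E_{n_1+n_2}(q_1+q_2)<\mathcal E$.*

*Proof.* We use unlabeled configurations $X$, with occupations $X_j$ and weight $\mu(X)=1/\prod_jX_j!$. An edge is specified by a bond $(j,j+1)$ and the configuration $S$ of the particles that do not move. Its weight is $\mu(S)$, which we include in $z_e$. The common factorial is absorbed into the normalization.

*Step 1: identities for the left cluster.* Let $s$ be the occupation of the rightmost occupied site of $X$. Let $P_s$ be its distribution in $\psi_1$, and put $\rho_1=1-P_1$. Sum $z_e$ over three classes of edges:

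- $\alpha_s$, for edges that advance the rightmost position and so change $s$ to 1;
- $\beta_s$, for edges that enter the rightmost site and change $s$ to $s+1$;
- $\nu_s$, for all other edges at the given $s$.

Write $\alpha=\sum_s\alpha_s$ and $\beta_0=0$. Summing the eigenvalue equation against $\mu\overline{\psi_1}$ at fixed $s$ gives

$$
(2n_1-\mathcal E_1)P_s=\operatorname{Re}\left(2\nu_s+\beta_s+\beta_{s-1}+\alpha_s+\delta_{s1}\alpha\right).\tag{S13}
$$

Apply the first identity of Eq. (S3) to the indicator of $s>k$. Since $\psi_1$ is a ground state,

$$
C_k:=\operatorname{Re}\Big(\beta_k+\sum_{s>k}\alpha_s\Big)\ge0.\tag{S14}
$$

The second identity, applied to the rightmost position minus the center of mass, gives $2\operatorname{Im}\alpha=v_1$.

Expanding the squares in Eq. (S1) shows that $2\operatorname{Re}\alpha$ equals $\sum_ssP_s+P_1$ minus the energy on the advancing edges. Hence

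$$
\tfrac12\le1-\tfrac12\mathcal E_1\le\operatorname{Re}\alpha\le1+\tfrac12n_1\rho_1.\tag{S15}
$$

On the edges $X\to X'$ of class $\beta_s$, the sum of $\mu(S)|\psi_1(X')|^2$ is $(s+1)P_{s+1}$. Bound $|\psi_1(X)|$ by $|\psi_1(X')|$ plus the modulus of the covariant difference. The Cauchy–Schwarz inequality then gives

$$
\sum_s\frac{|\beta_s|}{s+1}\le\rho_1+\sqrt{\rho_1\mathcal E_1/2}.\tag{S16}
$$

*Step 2: the trial state.* Split each configuration into its $n_1$ leftmost particles $X$ and the rest $Y$. Let $r=\min Y-\max X\ge0$. Let $t$ be the occupation of the leftmost site of $Y$, and $\rho_2$ the probability that $t\ge2$ in $\psi_2$. Define

$$
\Psi=\psi_1(X)\,\psi_2(Y)\,h(r)\,e^{i\theta(t-s)\delta_{r0}/2}.\tag{S17}
$$

Here $h(0)=h(1)=1$, and $h$ then decreases linearly to zero over a length that we send to infinity. With $Z=\sum_{r\ge1}h(r)^2$,

$$
\sum_{r\ge1}h(r)h(r+1)=Z-\tfrac12+o(1).
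$$

At $r=0$, the weight $\mu(X)\mu(Y)$ is multiplied by $\omega_s=s!\,t!/(s+t)!$.

Every edge moves a particle of exactly one of $X$ and $Y$. For fixed $t$, the moves of $X$ and their share of the diagonal term contribute the following to $K[\Psi]-\mathcal E\|\Psi\|^2$, up to $o(1)$:

$$
\begin{aligned}
\Delta_1(t)={}&(2n_1-\mathcal E_1)\sum_sP_s(\omega_s+Z)-2\operatorname{Re}\Big[\alpha\big(e^{-i\theta/2}+Z-\tfrac12\big)\Big]\\
&-2\operatorname{Re}\sum_s\Big[\beta_s\big(\omega_se^{-i\theta(t+1)/2}+Z\big)+\nu_s(\omega_s+Z)\Big].
\end{aligned}
$$

The phases arise as follows. A move onto the leftmost site of $Y$ has an extra Peierls phase $\theta t/2$. The phase in Eq. (S17) changes by $\theta(t-1)/2$ if that move is advancing, and by $-\theta/2$ if it is of class $\beta_s$.

*Step 3: the sign.* Inserting Eq. (S13) cancels $Z$ and $\nu_s$, and leaves

$$
\begin{aligned}
\Delta_1(t)={}&-\sum_{k\ge1}(\omega_k-\omega_{k+1})C_k-\frac{t-1}{t+1}\operatorname{Re}\alpha+2\Big(1-\cos\frac\theta2\Big)\operatorname{Re}\alpha\\
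&-v_1\sin\frac\theta2+2\operatorname{Re}\sum_s\beta_s\omega_s\big(1-e^{-i\theta(t+1)/2}\big).
\end{aligned}
$$

The first term is nonpositive by Eq. (S14). The quantity $(t+1)\omega_s$ is nonincreasing in $t$, so it is at most $2/(s+1)$. By Eq. (S16), the last term is therefore at most

$$
2\theta\rho_1+\theta\sqrt{2\rho_1\mathcal E_1}\le\left(2\theta+\tfrac1{12}\right)\rho_1+6\theta^2\mathcal E_1.
$$

Averaging over $t$ and using Eq. (S15),

$$
\overline{\Delta_1}\le-\frac{\rho_2}6+\Big(\frac1{12}+2\theta+\frac{n_1\theta^2}8\Big)\rho_1+\frac{\theta^2}4+6\theta^2\mathcal E_1-v_1\sin\frac\theta2.
$$

Reflection combined with complex conjugation preserves Eq. (S1), the velocities and the form of Eq. (S17), while exchanging the two clusters. The moves of $Y$ thus obey the same bound with $1\leftrightarrow2$. In the sum of the two bounds, the coefficients of $\rho_1$ and $\rho_2$ are nonpositive. The rest is negative by Eq. (S12). ∎

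## Supplementary Text

**Absence of binding: Results 2(b) and 1(b).** Let $|Q|\le\min(\pi,(1-\delta)N\theta/4)$. Apply Lemma 2 with $g=0$ and

$$
p(r)=\tfrac12(1-\delta)f(r)+\zeta,\qquad|r|<L.
$$

Here $L$ is chosen large and then $\zeta>0$ small, so that $1-\delta+(2L-1)\zeta<\Gamma_L$. By Eq. (S6), it suffices to show $V(x)+\langle\ell\rangle_x\ge E_N^0(Q)$ for every $x$.

For crowded $x$, we have $\ell\ge0$ and $V=\theta^{9/10}\ge\pi\theta/4\ge E_N^0(Q)$.

For uncrowded $x$, Eq. (S7) remains true with $E_N^0(\Theta)$ replaced by $\min[E_N^0(\Theta),E_N^0(Q)]$, because $\ell\ge0$. This minimum lies between $E_N^0(Q)-2|Q|\Phi/N$ and $Q^2/N$. Thus, for $\eta\le1/2$,

$$
\langle\ell\rangle_x\ge E_N^0(Q)-\tfrac12(1-\delta)\theta^2\sum_{i<l}f(x_i-x_l)-\eta\theta^2M(x).
$$

The potential $V$ compensates both negative terms once $\eta\le\zeta$. This proves Result 2(b).

If $N\theta$ exceeds $4\pi$ by a fixed margin, Result 2(b) with a small enough $\delta$ covers every $Q$. Multiplication by $(-1)^{\sum x_i}$ sends $\mathcal H\to-\mathcal H$ and $Q\to Q+N\pi$, so the top of the spectrum also equals its free value. Widely separated wave packets show that the whole free continuum, which is an interval, belongs to the spectrum. This proves Result 1(b).

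**Arbitrary statistical phase.** Take $L=3$, so that $K=\frac12\sum_BK_B$. The two-particle grid $B^2$ contains a plaquette with flux $\theta$, so its lowest eigenvalue $\sigma(\theta)$ is positive. Freezing the other particles gives $K_B\ge\sigma(\theta)$ whenever $B$ holds at least two. Use this bound for those blocks, and keep the other blocks unchanged.

If $x$ has a pair within distance 2, the resulting potential is at least $\sigma/2$. Otherwise every loop from $x$ has unit weights and $\Phi=0$, by the last argument in the proof of Lemma 2. Hence

$$
E_N(Q)\ge\min\left[E_N^0(Q),\,\sigma(\theta)/2\right].
$$

For $N\ge2\pi^2/\sigma(\theta)$ this gives $E_N=E_N^0$ at every $Q$. The last statement of Result 1 follows as above.

**Dispersion of large clusters: Eq. (4).** Let $N\theta\to\lambda>0$. The Lipschitz bound on $\sqrt{NE_N}$ makes pointwise convergence sufficient. By Result 2(b), we need only treat $\lambda/4<Q\le\pi$.

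*Lower bound.* Fix $k\ge1/4$ and $\zeta>0$, and put $\kappa=k\theta$. Apply Lemma 2 with $p=2kf$, $g=4k-1+\zeta$ and $L$ so large that $\Gamma_L>1-\zeta$. Lower all weights to $1-\eta$.

We factor out the bound-state wavefunction of attractive bosons [18],

$$
\psi=\Omega\phi,\qquad\Omega=e^{-\gamma\sum_{i<l}|x_i-x_l|},\qquad\gamma=\tfrac14(g+\zeta)\theta^2.
$$

On each edge, with primes denoting values at $x'$ and for any phase $A$,

$$
|\psi'-e^{iA}\psi|^2=\Omega\Omega'|\phi'-e^{iA}\phi|^2+\Big(1-\frac{\Omega'}\Omega\Big)|\psi|^2+\Big(1-\frac\Omega{\Omega'}\Big)|\psi'|^2.
$$

Let $W_i=\sum_l\operatorname{sgn}(x_i-x_l)$, and let $c_i$ count the other particles at $x_i$. Then $\sum W_i=0$, $\sum W_i^2\le N^3/3$ and $\sum c_i=2G$. Since $\gamma N\to0$, the last two terms produce the potential

$$
U=\sum_i\left[2-2e^{-\gamma c_i}\cosh(\gamma W_i)\right]\ge(4-o(1))\gamma G-(1+o(1))\frac{\gamma^2N^3}3.
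$$

Apply the loop decomposition to the first term. If $\Lambda$ is the oscillation of $\ln\Omega$ along a loop, Eq. (S6) holds with $\ell$ replaced by $e^{-2\Lambda}E_N^0(\Theta)$.

After a set $\mathcal S$ of particles has moved, $\sum_{i<l}|x_i-x_l|$ has changed by $\sum_{i\in\mathcal S}W_i$ plus a number between 0 and $G$. Hoeffding's inequality for sampling without replacement [19] bounds the probability that $|\sum_{\mathcal S}W_i|\ge y$ at a given step by $2e^{-y^2/(2N^3)}$. A union bound over the $N$ steps gives

$$
\langle\Lambda\rangle_x\le O\big(\gamma N^{3/2}\sqrt{\ln N}\big)+\gamma G=o(1)+\gamma G.
$$

By convexity, $E_N^0(\Theta)\ge2|\Theta|\sin\kappa-N\kappa^2$, and the right side is at most $2\pi\kappa$. For uncrowded $x$ we also have $|\Theta|\ge Q-\Phi$. Therefore

$$
\big\langle e^{-2\Lambda}E_N^0(\Theta)\big\rangle_x\ge2Q\sin\kappa-N\kappa^2-2\kappa\langle\Phi\rangle_x-4\pi\kappa\langle\Lambda\rangle_x.
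$$

Add $U$, multiply by $1-\eta$, and add $V$. The term $2\kappa\langle\Phi\rangle_x=\theta^2\sum_{i<l}p(x_i-x_l)$ is compensated by $V$. The total coefficient of $G$ is $(\zeta-o(1))\theta^2\ge0$. What remains is at least

$$
2\kappa Q-N\kappa^2-\gamma^2N^3/3-o(\theta),
$$

uniformly in $x$. For crowded $x$, the total is at least $\theta^{9/10}-O(\theta)$, which is larger. Letting $\zeta\to0$ after $\theta\to0$,

$$
\liminf NE_N(Q)\ge2k\lambda Q-k^2\lambda^2-\tfrac13\left(k-\tfrac14\right)^2\lambda^4.
$$

The choice $(k-\frac14)\lambda=3(Q-\lambda/4)/(\lambda^2+3)$ gives $e_\lambda(Q)$.

*Upper bound.* Take a normalized $\varphi\in C_c^\infty(\mathbb R)$, and put all $N$ particles in the normalized orbital proportional to $\varphi(j/N)$. In this product state, $m_e$ is binomial, with mean and variance $2|\varphi(j/N)|^2+o(1)$. Expanding Eq. (S1) gives

$$
NK\to\int\left|\varphi'-i\lambda|\varphi|^2\varphi\right|^2+\frac{\lambda^2}2\int|\varphi|^4.\tag{S18}
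$$

The expectation of the translation operator is $[1+iP/N+o(1/N)]^N\to e^{iP}$, where $P=\operatorname{Im}\int\bar\varphi\varphi'$. The quasimomentum distribution thus concentrates at $P$. By the Lipschitz bound, Eq. (S18) is an upper bound on $\limsup NE_N(P)$.

Following the continuum soliton [10], choose

$$
\varphi(y)=R(y)\exp\Big[i(Q-\lambda I)y+i\lambda\int^yR^2\Big],\qquad I=\int R^4,
$$

with $R$ real. Then $P=Q$, and Eq. (S18) equals $(Q-\lambda I)^2+\int R'^2+\lambda^2I/2$.

Let $R$ approach $\sqrt{3I/2}\,\operatorname{sech}(3Iy)$, for which $\int R'^2=3I^2$. The value $I=\lambda(Q-\lambda/4)/(\lambda^2+3)$ gives $e_\lambda(Q)$. This proves Eq. (4).

**Existence of bound states: Results 2(a) and 1(a).** Suppose Result 2(a) fails for some $\delta$. Then there is a sequence $\theta\to0$, with $N$ and $Q$ in the stated range, along which the decomposition (S5) holds. Since $N\theta<4\pi$, we may assume that $N\theta\to\lambda\ge0$ and $Q\to Q_\infty\in[\lambda/4+\delta,\pi-\delta]$.

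Boost two fragments by $y$ and $-y$. Equations (S2), (S4) and (S5) give $0\le(v_i-v_j)y+O(y^2)$ for both signs of $y$. All fragments therefore have the same velocity $v$. Boosting fragment $j$ by $yn_j/N$ now gives

$$
E_N(Q+y)\le E_N(Q)+vy+y^2/N.\tag{S19}
$$

If $\lambda>0$, insert Eq. (4) and then let $y\downarrow0$. This gives $\liminf Nv\ge e_\lambda'(Q_\infty)>\lambda/2$. Thus $\liminf v/\theta>1/2$, while $E_N(Q)\to0$.

If $\lambda=0$, take $y=\delta$ and use Eq. (S8) with the convexity of $E_N^0$:

$$
Nv\ge2N\sin(Q/N)-\delta-\frac{2\pi^2N\theta}\delta\ge\Big(\frac4\pi-1\Big)\delta-o(1).
$$

Thus $v/\theta\to\infty$.

In both cases, any two fragments have $\mathcal E\le E_N(Q)\le Q^2/N\le1$, and Eq. (S12) eventually holds. Also $N\theta^2\to0$. By Lemma 3, joining these two fragments strictly lowers the right side of Eq. (S5). This contradicts Eq. (S4) and proves Result 2(a).

For Result 1(a), apply Result 2(a) with $\min(\delta/8,1/2)$ in place of $\delta$. For small $\theta$, its range of $Q$ is nonempty for every $2\le N\le(4\pi-\delta)/\theta$.

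Finally, Eq. (S2) shows that a lowest bound state itself obeys Eq. (S19) for both signs of $y$. Since $e_\lambda$ is differentiable, Eq. (4) gives $Nv\to e_\lambda'(Q)$, which is Eq. (5).
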